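\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumerate,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RLP}{\mathbf{RLP}}

\title{Short proofs of two theorems on effective Kan fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg and Geerligs proved two theorems about effective Kan fibrations and their
symmetric and degenerate-preferring variants: simplicial Malcev algebras provide examples of
all three notions, and each notion is the right class of a cofibrantly generated algebraic weak
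factorisation system. We give simpler proofs of both. For the first, a single formula turns any
choice of horn fillers into a degenerate-preferring one, which also removes a hypothesis. For
the second, two squares suffice to impose any one of the defining equations. This treats the
three notions together and uses no simplicial combinatorics.
\end{abstract}

\section{Introduction}

This paper is about simplicial homotopy theory in a constructive setting. The simplicial model
of homotopy type theory needs Kan fibrations to be closed under pushforward, and this has no
constructive proof \cite{BCP}. Van den Berg and Faber \cite{BF} therefore introduced effective
Kan fibrations, in which horn fillers are part of the structure and obey equations involving the
degeneracy maps. Van den Berg and Geerligs \cite{BGe} added two stronger notions, the symmetric
effective and the degenerate-preferring Kan fibrations, and extended two classical theorems to
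all three. Our aim is to simplify the proofs of these two results.

The first result goes back to Moore's theorem on simplicial groups \cite{Moore} and its
extension to Malcev algebras \cite{CKP,JP}. Theorem 3.5 of \cite{BGe} states that a homomorphism
of simplicial Malcev algebras is a degenerate-preferring Kan fibration if it has levelwise
sections which commute with degeneracies. It is proved by following a degenerate solution
through the stages of the filling algorithm of Jibladze and Pirashvili \cite{JP}. In
Section~\ref{sec:malcev} we show that no analysis of the algorithm is needed, because the Malcev
operation can correct \emph{any} choice of fillers. As a result, the sections need not commute
with degeneracies.

The second result is that each of the three notions is the right class of an algebraic weak
factorisation system generated by a small double category \cite[Section 4]{BGe}. The task is to
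find the double category, after which the small object argument of Bourke and Garner
\cite{BGa,Bourke} applies. For the two effective notions, \cite{BGe} builds it from sequences of
horn pushouts inside a simplex. This involves counting simplices, decomposing squares, and
classifying pullbacks along faces and degeneracies, and the third notion needs a separate
construction. Later work \cite{Seip,BBS,Berg} has made the small object argument constructive.
In Section~\ref{sec:awfs} we simplify the other step: our double category has one pushout and
two generating squares for each equation, and its vertical arrows attach at most two cells.

Section~\ref{sec:notions} contains the definitions. Our arguments are constructive, and the only
result that the two proofs take from the literature is the small object argument, which
\cite{BGe} also quotes.

\section{Kan fibrations and thin simplices}\label{sec:notions}

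We begin by stating the three notions in terms of the set of chosen fillers. We then record the
one computation in the simplex category that the two proofs use.

\subsection{Background on lifting functions}

We write $d_k$ for the face map which omits $k$ and $s_j$ for the degeneracy map which repeats
$j$. Composition is written as juxtaposition, and $n$-simplices of $X$ are identified with maps
$\Delta^n\to X$. A simplex is \textbf{degenerate} if it has the form $zs_j$. For $n\geq1$ and
$0\leq m\leq n$, the \textbf{horn} $\Lambda^n_m\subseteq\Delta^n$ is the union of the faces
$d_k$ with $k\neq m$.

Let $u:A\to B$ and $\alpha:X\to Y$ be maps in a category. A \textbf{lifting problem} against $u$
is a pair $(x:A\to X,\ y:B\to Y)$ with $\alpha x=yu$. A map $z:B\to X$ is a \textbf{solution} of
exactly one such problem, namely
\[
\partial z=(zu,\alpha z).
\]
A \textbf{lifting function} $\phi$ against $u$ assigns a solution to every problem. We call $z$
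\textbf{thin} if it is one of the chosen solutions, that is, if $\phi(\partial z)=z$. (The word
is borrowed from the theory of $T$-complexes \cite{Dakin}; these are the distinguished fillers
of \cite{Nikolaus}.) To give a lifting function is thus to give a set of thin maps containing
exactly one solution of each problem. Against an identity map there is just one lifting
function, and every map is thin for it.

\subsection{Three notions of Kan fibration}

A \textbf{functional Kan fibration} is a map of simplicial sets with a lifting function against
each inclusion $\Lambda^n_m\hookrightarrow\Delta^n$. We refer to the thin simplices for this
function as $(n,m)$-thin. A \textbf{signed horn} is a triple $(n,m,\epsilon)$ with
$\epsilon\in\{+,-\}$, where $\epsilon$ must be $-$ if $m=0$ and $+$ if $m=n$.

\begin{definition}[{\cite[Section 2]{BGe}}]\label{def:notions}\leavevmode
\begin{enumerate}[(a)]
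\item A functional Kan fibration is \textbf{degenerate-preferring} if it chooses a degenerate
solution for every problem that has one.
\item A functional Kan fibration is \textbf{symmetric effective} if, whenever $z$ is
$(n,m)$-thin and $s_j(m^*)=m$, the simplex $zs_j$ is $(n+1,m^*)$-thin.
\item An \textbf{effective Kan fibration} is a map with a lifting function against
$\Lambda^n_m\hookrightarrow\Delta^n$ for each signed horn $(n,m,\epsilon)$, such that whenever
$z$ is $(n,m,\epsilon)$-thin and $s_j(m^*)=m$, the simplex $zs_j$ is $(n+1,m^*,\epsilon)$-thin.
\end{enumerate}
For a map $X\to\Delta^0$ we speak of a Kan \textbf{complex} of the same kind.
\end{definition}

In \cite{BGe} the elements $m^*$ of $s_j^{-1}(m)$ are listed case by case, and the condition in
(b) and (c) is written as
\[
\mathrm{lift}\big(\mathrm{lift}(x,y)\,s_j\,\iota^*,\ y s_j\big)=\mathrm{lift}(x,y)\,s_j ,
\]
where $\iota^*$ is the inclusion of $\Lambda^{n+1}_{m^*}$. Putting $z=\mathrm{lift}(x,y)$ gives
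the wording above.

\subsection{The idempotents of a horn}\label{sec:idempotents}

Fix a horn $\Lambda^n_m$. List the vertices other than $m$ as $p_1,\dots,p_n$, in order of
non-increasing distance from $m$, with the smaller vertex first in case of a tie. Let $p_i'$ be
the neighbour of $p_i$ in the direction of $m$. Let $e_i:[n]\to[n]$ be the idempotent which
sends $p_i$ to $p_i'$ and fixes all other vertices.

For $j=\min(p_i,p_i')$ we have $e_i=d_{p_i}s_j$ and $s_jd_{p_i}=1$, and each $j<n$ arises in
this way. This has two consequences.
\begin{itemize}
\item For $x:\Lambda^n_m\to X$ the $n$-simplices $xe_i$ are defined, and $z\in X_n$ extends $x$
iff $ze_i=xe_i$ for all $i$.
\item An $n$-simplex is degenerate iff it lies in one of the sets $D_i=\{z\in X_n\mid ze_i=z\}$.
\end{itemize}

\begin{lemma}\label{lem:e}
For $i\leq l$ we have $e_ie_le_i=e_le_i=e_le_ie_l$. In particular, if $z\in D_l$, then
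$ze_i\in D_l$.
\end{lemma}
\begin{proof}
For $i=l$ the equations hold by idempotence. For $i<l$ we have $p_l\neq p_i$, and also
$p_l'\neq p_i$, since $p_l'$ is closer to $m$ than $p_i$ is. So $e_le_i$ omits the value $p_i$,
which gives the first equation, and it sends both $p_l$ and $p_l'$ to $p_l'$, which gives the
second. Finally, if $z=ze_l$, then $ze_ie_l=ze_le_ie_l=ze_le_i=ze_i$.
\end{proof}

These are the relations of Kiselman's semigroup \cite{KM}. They give a quick proof that
degenerate solutions are unique, a fact from \cite[Appendix C]{BF}.

\begin{corollary}\label{cor:degthin}
A functional Kan fibration is degenerate-preferring iff every degenerate $n$-simplex is
$(n,m)$-thin for every $m$.
\end{corollary}
\begin{proof}
It suffices to show that two solutions $z\in D_i$ and $z'\in D_l$ of one problem are equal. Say
$i\leq l$. Then $z=ze_i=z'e_i$ lies in $D_l$, so $z=ze_l=z'e_l=z'$.
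\end{proof}

Hence a degenerate-preferring Kan fibration is symmetric effective. A symmetric effective Kan
fibration becomes effective if we use the same lifting function for both signs.

\section{Simplicial Malcev algebras}\label{sec:malcev}

A \textbf{simplicial Malcev algebra} is a simplicial set $X$ with a simplicial map
$\mu:X^3\to X$ satisfying
\[
\mu(a,a,b)=b,\qquad \mu(a,b,b)=a .
\]
A \textbf{homomorphism} is a simplicial map which preserves $\mu$. Simplicial groups are
examples, with $\mu(a,b,c)=ab^{-1}c$. This section proves our first main theorem.

\begin{theorem}\label{thm:malcev}
Let $\alpha:X\to Y$ be a homomorphism of simplicial Malcev algebras, and let
$\beta_n:Y_n\to X_n$ be functions with $\alpha_n\beta_n=1$. Then $\alpha$ carries the structure
of a degenerate-preferring Kan fibration, and hence of a symmetric effective and of an effective
Kan fibration.
\end{theorem}

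Theorem 3.5 of \cite{BGe} is the case in which moreover $\beta_{n+1}(ys_j)=\beta_n(y)s_j$ for
all $y$ and $j$. We first show how to correct a lifting function, and then recall why one
exists.

\subsection{Correcting a lifting function}

With excluded middle, one would correct a lifting function by cases: choose $xe_i$ if it solves
the problem, and keep the old solution otherwise. The idea is that $\mu$ can stand in for this
case distinction. For groups, the formula below is the familiar way of normalising a
set-theoretic section of a homomorphism.

\begin{proposition}\label{prop:correct}
If a homomorphism $\alpha$ of simplicial Malcev algebras is a functional Kan fibration, then it
also carries the structure of a degenerate-preferring one.
\end{proposition}
\begin{proof}
Fix a horn $\Lambda^n_m$. We treat $i=n,n-1,\dots,1$ in turn. Suppose that $\phi$ is a lifting
function for which the elements of $D_l$ are thin for all $l>i$. Define
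\begin{equation}\label{eq:correct}
\phi'(x,y)=\mu\big(\phi(x,y),\ \phi(\partial(xe_i)),\ xe_i\big).
\end{equation}
The last two arguments have the same restriction to the horn and the same image under $\alpha$.
So $\phi'(x,y)$ has the same restriction and image as $\phi(x,y)$, and $\phi'$ is a lifting
function. For $z\in X_n$ the formula reads
\[
\phi'(\partial z)=\mu\big(\phi(\partial z),\ \phi(\partial(ze_i)),\ ze_i\big).
\]
If $z\in D_i$, this is $\mu(\phi(\partial z),\phi(\partial z),z)=z$. If $z\in D_l$ with $l>i$,
then $ze_i\in D_l$ by Lemma~\ref{lem:e}, so it is $\mu(z,ze_i,ze_i)=z$. Thus the elements of
$D_l$ are thin for $\phi'$ for all $l\geq i$. After the step $i=1$, every degenerate $n$-simplex
is thin.
\end{proof}

What remains is the classical existence of fillers. The construction is that of
\cite[Theorem 3]{JP}, up to the order of the faces. We include the verification, which
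Lemma~\ref{lem:e} makes short.

\begin{proposition}\label{prop:fill}
Let $(x,y)$ be a lifting problem against $\Lambda^n_m\hookrightarrow\Delta^n$ for a homomorphism
$\alpha$. Given $w_0\in X_n$ with $\alpha w_0=y$, put $w_l=\mu(w_{l-1},\,w_{l-1}e_l,\,xe_l)$ for
$1\leq l\leq n$. Then $w_n$ is a solution.
\end{proposition}
\begin{proof}
We show by induction on $l$ that $\alpha w_l=y$ and that $w_le_i=xe_i$ for $1\leq i\leq l$.
Write $w=w_{l-1}$. Then $\alpha w_l=\mu(y,ye_l,ye_l)=y$ and $w_le_l=\mu(we_l,we_l,xe_l)=xe_l$.
For $i<l$ we have $we_le_i=we_ie_le_i=xe_ie_le_i=xe_le_i$, and therefore
$w_le_i=\mu(we_i,we_le_i,xe_le_i)=we_i=xe_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:malcev}]
Apply Proposition~\ref{prop:fill} with $w_0=\beta_n(y)$, and then
Proposition~\ref{prop:correct}.
\end{proof}

\subsection{Kan complexes}

\begin{corollary}
Every simplicial Malcev algebra, and in particular every simplicial group, is a
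degenerate-preferring, a symmetric effective and an effective Kan complex.
\end{corollary}
\begin{proof}
For $Y=\Delta^0$ we may take $w_0=xe_1$ in Proposition~\ref{prop:fill}. Now apply
Proposition~\ref{prop:correct}.
\end{proof}

Conversely, an algebraic theory all of whose simplicial models are Kan complexes has a Malcev
operation \cite{CKP,JP}. So, as observed in \cite{BGe}, each of the three notions characterises
the theories with such an operation.

\section{Algebraic weak factorisation systems}\label{sec:awfs}

This section proves our second main theorem.

\begin{theorem}\label{thm:awfs}
For each of the three notions in Definition~\ref{def:notions} there is a small double category
$\mathbb L$ over $\mathbf{sSet}$ such that the vertical arrows of $\RLP(\mathbb L)$ are exactly
the fibrations of that kind, and its squares are the commutative squares which preserve the
chosen fillers. Hence each notion is the right class of a cofibrantly generated algebraic weak
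factorisation system.
\end{theorem}

After recalling the terminology, we observe that the three notions have a common form. We then
construct $\mathbb L$ for any notion of that form.

\subsection{Lifting against a double category}

The material in this subsection is from \cite{BGa,Bourke}. A \textbf{double category over}
$\mathcal C$ is a double category $\mathbb L$ with a double functor to the double category of
commutative squares in $\mathcal C$. We leave this functor implicit, and write $[a,b]:u'\to u$
for a square with left side $u'$, right side $u$, top $a$ and bottom $b$.

The double category $\RLP(\mathbb L)$ takes its objects and horizontal arrows from $\mathcal C$.
A vertical arrow is a map $\alpha$ with a lifting function $\psi_u$ against each vertical arrow
$u$ of $\mathbb L$, such that
\[
\psi_{u'}(xa,yb)=\psi_u(x,y)\,b
\qquad\text{and}\qquad
\psi_{vu}(x,y)=\psi_v\big(\psi_u(x,yv),y\big)
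\]
for all squares $[a,b]:u'\to u$ and all composable vertical arrows $u,v$. The right-hand side of
the second equation is the unique solution $z$ of $(x,y)$ for which $z$ is $v$-thin and $zv$ is
$u$-thin. So the two equations say:
\begin{itemize}
\item[(H)] if $z$ is $u$-thin, then $zb$ is $u'$-thin;
\item[(V)] $z$ is $vu$-thin iff $z$ is $v$-thin and $zv$ is $u$-thin.
\end{itemize}
The squares of $\RLP(\mathbb L)$ are the commutative squares which preserve thin maps. For a
vertical composite $\alpha'\alpha$, a map $z$ is thin iff $z$ is thin for $\alpha$ and
$\alpha z$ is thin for $\alpha'$.

We use the small object argument in the following form.

\begin{proposition}[{\cite{BGa}; \cite[Proposition 18]{Bourke}}]\label{prop:soa}
If $\mathbb L$ is a small double category over a locally presentable category, then
$\RLP(\mathbb L)$ is the double category of right maps of an algebraic weak factorisation
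system. This system is said to be \textbf{cofibrantly generated} by $\mathbb L$.
\end{proposition}

\subsection{Filling systems}

\begin{definition}
A \textbf{filling system} in $\mathcal C$ consists of a set-indexed family of maps
$\iota_h:A_h\to B_h$ and a set of \textbf{rules}. A rule is a triple $r=(h,k,s)$, where $h,k$
are indices and $s:B_k\to B_h$ is any map. A \textbf{fibration} for the system is a map with a
lifting function against $\iota_h$ for each index $h$, such that for each rule $(h,k,s)$:
\begin{itemize}
\item[(R)] if $z$ is $h$-thin, then $zs$ is $k$-thin.
\end{itemize}
\end{definition}

The fibrations are the vertical arrows of a double category $\mathbb F$, with squares and
composition defined as for $\RLP(\mathbb L)$. The description of the thin maps of a composite
shows that composites again satisfy (R).

\begin{example}\label{ex:systems}
Each notion in Definition~\ref{def:notions} comes from a filling system in $\mathbf{sSet}$.
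\begin{itemize}
\item For symmetric effective Kan fibrations, take the horn inclusions and the rules
$\big((n,m),(n+1,m^*),s_j\big)$ with $s_j(m^*)=m$.
\item For effective Kan fibrations, index the horn inclusions by the signed horns, and take the
same rules between horns of equal sign.
\item For degenerate-preferring Kan fibrations, take the horn inclusions, the identities
$1_{\Delta^n}$ for $n\geq0$, and all rules $\big(1_{\Delta^n},(n+1,m),s_j\big)$. Every
$n$-simplex is thin for $1_{\Delta^n}$, so (R) is the condition of Corollary~\ref{cor:degthin}.
\end{itemize}
\end{example}

\subsection{Two squares for each rule}

The map $s$ in a rule need not send $A_k$ into $A_h$, so it need not give a square
$\iota_k\to\iota_h$. We get around this by attaching a new copy of $B_k$ to $B_h$ and then
folding it back along $s$. The idea of expressing an equation between iterated lifts through a
vertical composite comes from the examples of Bourke and Garner \cite{BGa}.

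\begin{construction}\label{con:L}
Consider a filling system in a locally small category $\mathcal C$ with pushouts. For each rule
$r=(h,k,s)$, form the pushout on the left below. Let $\rho_r:P_r\to B_h$ be the map with
$\rho_r\kappa_r=1$ and $\rho_rc_r=s$. It makes the square on the right commute.
\begin{equation}\label{eq:squares}
\begin{tikzcd}
A_k \arrow[r,"s\iota_k"] \arrow[d,"\iota_k"'] & B_h \arrow[d,"\kappa_r"] \\
B_k \arrow[r,"c_r"'] & P_r
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
A_h \arrow[r,"1"] \arrow[d,"\kappa_r\iota_h"'] & A_h \arrow[d,"\iota_h"] \\
P_r \arrow[r,"\rho_r"'] & B_h
\end{tikzcd}
\end{equation}
We define a small double category $\mathbb L$ over $\mathcal C$.
\begin{itemize}
\item Its objects are the $A_h$, $B_h$ and $P_r$, regarded as pairwise distinct. Its horizontal
arrows are all maps of $\mathcal C$ between them.
\item Its vertical arrows are the identities, the $\iota_h$, and the arrows $\kappa_r$ and
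$\kappa_r\iota_h$ for $r=(h,k,s)$. The only composites not involving an identity are the
$\kappa_r\iota_h$.
\item Its squares are the commutative squares obtained from those in \eqref{eq:squares} and the
identity squares by horizontal and vertical composition.
\end{itemize}
\end{construction}

\begin{proposition}\label{prop:main}
Restriction to the arrows $\iota_h$ is an isomorphism $\RLP(\mathbb L)\cong\mathbb F$ of double
categories over $\mathcal C$.
\end{proposition}
\begin{proof}
Let $\alpha:X\to Y$ have a lifting function against each $\iota_h$. We show that these extend to
a vertical arrow of $\RLP(\mathbb L)$ in at most one way, and that they do extend iff (R) holds.

Let $r=(h,k,s)$ be a rule. By the pushout property, $t\mapsto tc_r$ is a bijection from the
solutions of a problem $(x,y)$ against $\kappa_r$ to the solutions of $(xs\iota_k,yc_r)$ against
$\iota_k$. So exactly one lifting function against $\kappa_r$ satisfies (H) for the left square,
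namely the one for which
\begin{equation}\label{eq:kappa}
t\text{ is $\kappa_r$-thin}\iff tc_r\text{ is $k$-thin}.
\end{equation}
Then exactly one lifting function against $\kappa_r\iota_h$ satisfies (V), namely the one for
which
\begin{equation}\label{eq:composite}
t\text{ is $\kappa_r\iota_h$-thin}\iff tc_r\text{ is $k$-thin and }t\kappa_r\text{ is $h$-thin}.
\end{equation}
The instances of (V) which involve an identity hold automatically. Now put $t=z\rho_r$ in
\eqref{eq:composite}. Since $tc_r=zs$ and $t\kappa_r=z$, condition (H) for the right square is
precisely condition (R) for $r$.

The other squares impose nothing more. Indeed, (H) holds for identity squares and passes to
horizontal composites. It also passes to the vertical composite of $[a,b]:u'\to u$ and
$[b,b']:v'\to v$: if $z$ is $vu$-thin, then $zb'$ is $v'$-thin and $zb'v'=zvb$ is $u'$-thin, so
$zb'$ is $v'u'$-thin by (V).

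Thus restriction is bijective on vertical arrows. By \eqref{eq:kappa} and \eqref{eq:composite},
a commutative square which preserves $h$-thin maps for all $h$ preserves all thin maps, so
restriction is bijective on squares. Composition is defined in the same way on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:awfs}]
Apply Proposition~\ref{prop:main} to the systems of Example~\ref{ex:systems}. The presheaf
category $\mathbf{sSet}$ is locally presentable, so Proposition~\ref{prop:soa} gives the last
claim.
\end{proof}

\begin{remark}
The conclusion of Proposition~\ref{prop:soa} has a constructive proof when $\mathcal C$ is
locally small and cocomplete, and $\mathcal C(A,-)$ preserves colimits of $\omega$-chains for
each object $A$ of $\mathbb L$; see \cite[Theorem 6.2]{Berg}, which builds on \cite{Seip,BBS}.
In our three examples the objects of $\mathbb L$ are finite colimits of representables, so this
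applies and Theorem~\ref{thm:awfs} holds constructively.
\end{remark}

\subsection{Comparison with horn pushout sequences}

Both main theorems have now been proved. We finish by showing that the generators used in
\cite{BGe} for the two effective notions can be handled in the same language. Horns are to be
read as signed in the effective case.

A \textbf{horn pushout sequence} is a chain $S_0\subseteq\dots\subseteq S_q$ of decidable
simplicial subsets of a standard simplex, where $S_i$ arises from $S_{i-1}$ by attaching a
\textbf{cell} $c_i:\Delta^n\hookrightarrow S_i$ along a specified horn. Such sequences compose
by concatenation, and a horn inclusion is a sequence with one cell. A \textbf{pullback square}
$\sigma\to\tau$ is a map $f$ between the ambient simplices which pulls each stage of $\tau$ back
to a stage of $\sigma$, the first to the first and the last to the last. We call it
\textbf{cellular} if for each cell $c'$ of $\sigma$ we have $fc'=cs$, where $c$ is a cell of
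$\tau$ and $s$ is the composite of a possibly empty chain of rules from the horn of $c$ to the
horn of $c'$.

\begin{proposition}
Let $\mathbb S$ be a double category whose vertical arrows are the horn pushout sequences and
whose squares are cellular pullback squares, including all those along face and degeneracy maps.
Then $\RLP(\mathbb S)\cong\mathbb F$.
\end{proposition}
\begin{proof}
Given a fibration, call $z:S_q\to X$ thin if every $zc_i$ is thin. Filling one cell at a time
shows that each problem has exactly one thin solution. Condition (V) is immediate, and (H)
follows from (R).

Conversely, take a vertical arrow of $\RLP(\mathbb S)$. A cell $c_i$ is a composite of face
maps, so it gives a square of $\mathbb S$ from its horn inclusion to $S_{i-1}\subseteq S_i$. By
(V) and (H), a thin map is thin on every cell. By uniqueness, the thin maps are therefore those
just described. In particular, a square preserves them as soon as it preserves thin simplices.

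It remains to derive (R) for a rule $\big((n,m),(n+1,m^*),s_j\big)$. The preimage
$s_j^{-1}(\Lambda^n_m)$ is the union of the faces $d_i$ with $i\notin\{j,j+1,m^*\}$, together
with $d_j\cap d_{j+1}$ if $j\neq m$. For $i\in\{j,j+1\}\setminus\{m^*\}$ we have $s_jd_i=1$, so
these faces can be attached in turn along $\Lambda^n_m$, and the result is
$\Lambda^{n+1}_{m^*}$. Attach $\Delta^{n+1}$ last, using the sign of the rule throughout. Then
$s_j$ is a cellular square from this sequence to $\Lambda^n_m\subseteq\Delta^n$. So if $z$ is
thin, $zs_j$ is thin on the last cell, which is (R).
\end{proof}

\begin{remark}
The degeneracy squares analysed in \cite[Section 4.6]{BGe} are cellular, provided that signs are
kept the same. Read literally, the definition in the arXiv version of that paper admits further
squares, and some restriction is necessary. For instance, $s_1:\Delta^2\to\Delta^1$ is a
pullback square from $\{0\}\subseteq d_2\subseteq\Lambda^2_1\subseteq\Delta^2$ to
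$\Lambda^1_0\subseteq\Delta^1$. Condition (H) for this square forces the degenerate edge at the
end point of a $(1,0)$-thin edge to be $(1,0)$-thin. This fails in the nerve of $\mathbb Z/2$ if
we fill both one-dimensional horns with the non-degenerate edge. Yet that choice is symmetric
effective, since all higher horns have unique fillers.
\end{remark}

\section{Outlook}

We close with two directions that we have not pursued. Proposition~\ref{prop:main} does not
refer to simplices, so it applies equally to cubical notions of fibration defined by rules of
the form (R). Likewise, formula \eqref{eq:correct} depends only on the properties of the
idempotents in Section~\ref{sec:idempotents}. It may therefore be of use for the question in
\cite{BGe} about cubical Malcev algebras with connections.

Our proofs say nothing about the left classes, or about closure of the two stronger notions
under pushforward. It would be interesting to know whether the smaller generators of
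Construction~\ref{con:L} help with these questions, which were also raised in \cite{BGe}.

\end{document}
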